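\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1,height=614pt,width=420pt,tmargin=110pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Instantaneous blow-up in dimensions five and higher]{Instantaneous blow-up from smooth data for the unforced Navier-Stokes equations in $\R^n$, $n\geq5$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In every dimension $n\geq5$ we construct a smooth solenoidal initial velocity of arbitrarily small energy for which the unforced Navier-Stokes equations have exactly one Leray-Hopf solution, and this solution is unbounded near every point of a line on every time interval $(0,T)$. Hence there is no classical solution satisfying the energy inequality, even for a short time. The dimension is sharp: in $\R^4$, the solutions given by Leray's regularization stay bounded for a while near each point at which the data are locally bounded. The singularities are carried in from far away by small, fast vortex rings. As a step in the proof, we show that axisymmetric flows without swirl with Schwartz data are globally regular in every dimension.
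\end{abstract}

\maketitle

\section{The Navier-Stokes equations in high dimensions}

\subsection{Introduction}

We study the Cauchy problem for the Navier-Stokes equations without external force,
\begin{equation}\label{NS}
\begin{aligned}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p&=0\qquad (x,t)\in\R^n\times(0,\infty),\\
\divr u&=0,
\end{aligned}
\end{equation}
with solenoidal initial data $u_0\in L^2(\R^n)$. The viscosity is $\nu=1$ unless we say otherwise. A \emph{Leray-Hopf solution} is a weak solution which is weakly continuous in time with values in $L^2$, attains $u_0$, and satisfies
\[
\|u(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla u\|_{L^2}^2\,ds\leq\|u_0\|_{L^2}^2\qquad\text{for all }t\geq0 .
\]
Such solutions exist in every dimension \cite{Leray,Hopf}.

In dimension three, regularity is known to be a local property. Scheffer \cite{Scheffer77} and Caffarelli, Kohn and Nirenberg \cite{CKN} proved that a suitable weak solution is bounded wherever its scaled local energy is small. Jia and \v{S}ver\'ak \cite{JS} proved the counterpart at the initial time: if $u_0$ is regular near $x_0$, then a solution obeying the local energy inequality is regular near $(x_0,0)$, however rough $u_0$ may be elsewhere. See \cite{BP,KMT} for refinements. Tao \cite{Tao} used a related localization to reduce the global regularity problem for smooth data of finite energy to the one for $H^1$ data.

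In dimension four, partial regularity was studied by Scheffer \cite{Scheffer78}, Dong and Du \cite{DD}, Dong and Gu \cite{DG}, and Wang and Wu \cite{WW}. Here the energy only just controls the cubic flux in the local energy inequality. B.~Wu \cite{Wu}, whose paper is our starting point, dealt with this borderline situation by means of defect measures and obtained partially regular solutions for all $L^2$ data. It is pointed out in \cite{Wu} that the measures $|u_k|^3dxdt$ of the approximations might concentrate on lines. For $n\geq5$ the energy does not control the flux, and these arguments stop. It is natural to ask whether the conclusion fails too.

\medskip
\textbf{Question:} Let $n\geq4$ and let $u_0\in L^2(\R^n)$ be smooth. Is there a Leray-Hopf solution which is locally bounded near the initial time?

\subsection{New observations, main results, and plan of the paper}

The answer is no for $n\geq5$ and yes for $n=4$. The reason can be seen from a vortex ring of size $\rho$, speed $V$ and energy $E\sim V^2\rho^n$. Viscosity needs a time of order $\rho^2$ to destroy it, so it may travel as far as
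\[
V\rho^2\sim E^{1/2}\rho^{2-n/2}.
\]
For $n=4$ this distance does not depend on $\rho$, which matches the picture of line concentration in \cite{Wu}. For $n\geq5$ it tends to infinity as $\rho\to0$. A ring with very little energy might therefore bring a very large velocity from very far away.

To prove this one has to follow an exact viscous ring for much more than $\mathrm{Re}^{2/(n-2)}$ diameters, where $\mathrm{Re}=V\rho$, while other rings are present. The maximum principle on which the three-dimensional axisymmetric theory rests is lost for $n\geq4$. We replace it with two observations.
\begin{enumerate}[leftmargin=*]
\item Concentration of vorticity at the axis costs a fixed amount of circulation, and the total circulation is finite. This gives global regularity for rapidly decaying axisymmetric data.
\item A thin ring moves much faster than the fluid away from its core. The vorticity which it sheds is left behind, so we need no pointwise control of that vorticity.
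\end{enumerate}

Our main theorem is the following.

\begin{theorem}\label{main}
Let $n\geq5$ and $a_0>0$. There is a solenoidal $u_0\in C^\infty(\R^n)$ with $\|u_0\|_{L^2}\leq a_0$ for which \eqref{NS} has exactly one Leray-Hopf solution $u$. This solution belongs to $C([0,\infty);L^2)$ and satisfies the energy equality, but
\begin{equation}\label{blow}
\esssup_{B_R(x_0)\times(0,R^2)}|u|=\infty\qquad\text{for every }R>0
\end{equation}
at every point $x_0$ of the $x_n$-axis. If $n\geq7$, one can also achieve $\|u_0\|_{H^1}\leq a_0$.
\end{theorem}

The mechanism does not depend on the behavior of $u_0$ at infinity. The same construction shows that one singular point of the data can spread at once to a whole ray.

\begin{theorem}\label{ray}
Let $n\geq5$ and $a_0>0$. There is a solenoidal $u_0\in C^\infty(\R^n\setminus\{0\})$, irrotational outside the unit ball and with $\|u_0\|_{L^2}\leq a_0$, whose Leray-Hopf solution is unique and satisfies \eqref{blow} at $x_0=ze_n$ for every $z\geq0$.
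\end{theorem}

For the positive result, consider Leray's regularization
\begin{equation}\label{reg}
\partial_tu_k-\Delta u_k+(\tilde u_k\cdot\nabla)u_k+\nabla p_k=0,\qquad \divr u_k=0,\qquad u_k(0)=u_0,
\end{equation}
where $\tilde u_k$ is the convolution of $u_k$ with a nonnegative mollifier supported in $B_{\ell_k}$, and $\ell_k\to0$. Along a subsequence, $u_k(t)\rightharpoonup u(t)$ in $L^2$ for all $t$, where $u$ is a Leray-Hopf solution. We call any such $u$ a \emph{Leray limit}. These are the solutions studied in \cite{Wu}.

\begin{theorem}\label{four}
Let $u_0\in L^2(\R^4)$ be solenoidal and bounded near $x_0$. Then every Leray limit is bounded in $B_R(x_0)\times(0,R^2)$ for some $R>0$.
\end{theorem}

We call a vector field \emph{axisymmetric} if it is equivariant under $O(n-1)$ acting on the first $n-1$ coordinates. Such a field has no swirl, and its vorticity is described by a scalar function $\omega$ on the half-plane $\Pi=\{(r,z):r>0\}$. We write $H^\infty=\bigcap_kH^k(\R^n)$.

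\begin{theorem}\label{global}
Let $n\geq3$ and $\nu>0$. Let $u_0\in H^\infty$ be solenoidal and axisymmetric, with $\int_\Pi|\omega_0|\,drdz<\infty$. Then \eqref{NS} has a global axisymmetric solution $u\in C([0,\infty);H^\infty)$. If $\omega_0\geq0$, then $\omega(t)\geq0$ and $\int_\Pi\omega(t)\,drdz\leq\int_\Pi\omega_0\,drdz$ for all $t$.
\end{theorem}

For $n=3$, global regularity is due to Ladyzhenskaya \cite{Lad} and Ukhovskii and Yudovich \cite{UY}. We do not know a reference for $n\geq4$.

Theorem \ref{global} is proved in Section \ref{sec2}. Section \ref{sec3} contains the main step, which is the long flight of a vortex ring. Theorems \ref{four}, \ref{main} and \ref{ray} are proved in Section \ref{sec4}.

\subsection{Connection with the global regularity problem}

To our knowledge, Theorem \ref{main} is the first example of smooth finite-energy data on $\R^n$ for which a Leray-Hopf solution of the unforced equations fails to be locally bounded. The recent constructions of finite-time blow-up \cite{OpenAI,LR} use a smooth force. The instantaneous blow-up of Cheskidov, Dai and Palasek \cite{CDP} takes place outside the Leray-Hopf class.

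The closest earlier example is in Tao's paper \cite{Tao}. There, in $\R^3$, oscillations of the data near infinity act through the pressure and destroy smoothness \emph{in time} at $t=0$. For this reason Tao states the finite-energy regularity conjecture for solutions whose velocity and spatial derivatives are continuous up to $t=0$, without asking the same of all time derivatives. For solutions obeying the energy inequality, Theorem \ref{main} disproves the analogue of this conjecture in all dimensions $n\geq5$, and its $H^1$ version for $n\geq7$. Our data are axisymmetric. By Theorem \ref{global}, the Schwartz formulation is true in this class while the finite-energy formulation is false.

We should be clear about what is not proved. The data of Theorem \ref{main} are unbounded at infinity, and the singular points we find lie at $t=0$. We do not obtain blow-up at a positive time, or from Schwartz data. We also do not decide whether suitable weak solutions exist for all data in $\R^4$.

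\subsection{Connection with vortex rings and variational problems}

Gallay and \v{S}ver\'ak \cite{GS24} describe a viscous ring in $\R^3$ over $\mathrm{Re}^\sigma$ diameters for some small $\sigma\in(0,\frac13)$. Dolce and Gallay \cite{DoG} reach every $\sigma<1$ for a planar dipole. For $n=5$ we need an exponent above $\frac23$, but we only have to show that the ring survives. We therefore use no asymptotic expansion.

Instead we work with almost maximizers of a penalized energy, in the spirit of the variational theory of steady rings \cite{Ben,FT}. That large energy forces concentration is the idea of Benedetto, Caglioti and Marchioro \cite{BCM}. Choi and Jeong \cite{CJ} used the fact that a stable ring outruns its tail. We also use the symmetrization of the nonlinear term due to Delort and Schochet \cite{Del,Sch}, and logistic weights as in the confinement estimates of \cite{ISG}.

\section{Axisymmetric solutions and their global regularity}\label{sec2}

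In this section and the next, $m=n-2$, $r=|(x_1,\dots,x_{n-1})|$, $z=x_n$ and $X=(r,z)$. The operators $\nabla,\divr,\Delta$ and all balls are those of the plane, and integrals are taken with respect to $drdz$. We write $\jp{s}=(1+|s|^2)^{1/2}$. Constants $c,C$ depend only on $n$ unless indicated otherwise.

For $u=u_re_r+u_ze_z$, the vorticity $\omega=\partial_zu_r-\partial_ru_z$ satisfies
\begin{equation}\label{vort}
\partial_t\omega+\divr(u\omega)=\nu\cL\omega,\qquad \divr(r^mu)=0,
\end{equation}
where
\[
\cL\omega=\Delta\omega+m\,\partial_r(\omega/r),\qquad \cL^*h=\Delta h-\frac mr\partial_rh .
\]
Note that $\cL^*$ annihilates $1$, $z$ and $r^{m+1}$.

\subsection{The Biot-Savart law}

We have $u=r^{-m}(-\partial_z\psi,\partial_r\psi)$ with $-\cL^*\psi=r^m\omega$. Equivalently, $\psi/r^{m+1}$ is the Newtonian potential of $\omega/r$ in $\R^{m+4}$. Given a second point $X_*=(r_*,z_*)$, put $d=|X-X_*|$ and $s=d^2/(rr_*)$, and write $f_*=f(X_*)$ for any function $f$. The stream function of $\omega$ is then $\psi_\omega=\int G\,\omega_*\,dX_*$, where
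\[
G=(rr_*)^{m/2}F(s),\qquad F(s)=\frac1{2\pi}\int_0^\pi\frac{\sin^{m+1}\alpha\;d\alpha}{(s+2-2\cos\alpha)^{m/2+1}} .
\]
Its velocity is $u_\omega=\int K\,\omega_*\,dX_*$ with $K=r^{-m}(-\partial_zG,\partial_rG)$. The integral defining $F$ gives
\begin{equation}\label{F}
\begin{gathered}
F(s)=\frac1{4\pi}\log\frac1s+O(1)\quad\text{for }s\leq1,\\
0<F(s)\leq Cs^{-m/2-1},\qquad s|F'(s)|\leq C\min\{1,F(s)\}\quad\text{for }s>0.
\end{gathered}
\end{equation}
Since $\partial_zG$ is antisymmetric in $(X,X_*)$, we have
\begin{equation}\label{anti}
\int q\,\partial_z\psi_q=0
\end{equation}
for bounded $q$ with compact support in $\Pi$.

\begin{lemma}\label{kernel}
The kernels satisfy
\begin{gather}
0<G\leq Cr^m\log(2+r/d),\label{G}\\
|K|+d\,|\nabla_XK|+\frac dr|K_r|\leq\frac Cd\min\{1,r_*/d\}^{m+1}.\label{K}
\end{gather}
For a smooth function $h$, put $Y=r^{-m}(\partial_zh,-\partial_rh)$ and
\[
\cH=K(X,X_*)\cdot\nabla h(X)+K(X_*,X)\cdot\nabla h(X_*).
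\]
Then
\begin{equation}\label{sym}
\cH=(rr_*)^{m/2}\Big[\Big(\frac m2F-sF'\Big)\Big(\frac{Y_r}r+\frac{(Y_r)_*}{r_*}\Big)+2sF'\,\frac{(Y-Y_*)\cdot(X-X_*)}{d^2}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $G$ gives $|K|\leq C(r_*/r)^{m/2}(F/r+s|F'|/d)$. If $s\leq1$, then $r$ and $r_*$ are comparable and $d\leq Cr_*$. If $s\geq1$, then $d\geq c\max\{r,r_*\}$. In both cases \eqref{F} yields \eqref{G} and the bound for $|K|$.

As a vector field on $\R^n$, $K(\cdot,X_*)$ is solenoidal and irrotational, hence harmonic, within distance $d$ of a point with coordinates $X$. The entries of its Cartesian gradient include $\nabla_XK$ and $K_r/r$. The interior gradient estimate gives the rest of \eqref{K}.

Finally, $\cH=Y\cdot\nabla_XG+Y_*\cdot\nabla_{X_*}G$, and \eqref{sym} is the chain rule.
\end{proof}

The bound $|K|\leq C/d$ has the usual planar consequences
\begin{equation}\label{planar}
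\|u_\omega\|_{L^\infty}\leq C\|\omega\|_{L^1}^{1/2}\|\omega\|_{L^\infty}^{1/2},\qquad
\big|\{|u_\omega|>a\}\big|\leq Ca^{-2}\|\omega\|_{L^1}^2 .
\end{equation}

\subsection{Global regularity}

We combine the blow-up method of Koch, Nadirashvili, Seregin and \v{S}ver\'ak \cite{KNSS} with the loss of circulation at the axis, which was studied for $n=3$ in \cite{GS15}.

\begin{proof}[Proof of Theorem \ref{global}]
By scaling, let $\nu=1$. We use the standard local theory (see \cite[Section 4]{KNSS} for the bounds in $L^\infty$). There is a unique maximal solution $u\in C([0,T^*);H^\infty)$, and it is axisymmetric. If $\|u(t_0)\|_{L^\infty}\leq M$, then $T^*>t_0+cM^{-2}$, and on $(t_0,t_0+cM^{-2}]$ the spatial derivatives of $u$ of order $l\geq0$ are bounded by $C_lM(t-t_0)^{-l/2}$.

The function $\eta=\omega/r$ solves
\begin{equation}\label{eta}
\partial_t\eta+u\cdot\nabla\eta-(m-1)\frac{u_r}r\,\eta=\Delta\eta+\frac{m+2}r\,\partial_r\eta .
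\end{equation}
This is a heat equation in $\R^{m+4}$ whose drift and potential are bounded by the $C^1$ norm of $u$. Let $\bar\eta\geq|\eta|$ be the solution of the linear equation \eqref{eta} with data $|\omega_0|/r$, and let $\bar\omega=r\bar\eta$. Then $\bar\omega$ solves the first equation in \eqref{vort}. By the maximum principle it is bounded on $\Pi\times[0,T]$ for each $T<T^*$. Testing with $e^{-a\jp X}$ and letting $a\to0$, we get
\begin{equation}\label{loss}
\int\bar\omega(t)+(m+1)\int_0^t\!\int_\R\bar\eta(0,z,t')\,dzdt'\leq\Gamma:=\int|\omega_0| .
\end{equation}
If $\omega_0\geq0$, then $\bar\omega=\omega$, which gives the last assertion of the theorem.

Suppose that $T^*<\infty$. Then $u$ is unbounded, and by \eqref{planar} so is $\bar\omega$. Choose points $(r_k,z_k,t_k)$ with $t_k\to T^*$ and
\[
M_k^2:=\bar\omega(r_k,z_k,t_k)\geq\tfrac12\sup_{\Pi\times[0,t_k]}\bar\omega,\qquad M_k\to\infty .
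\]
Move $(z_k,t_k)$ to $(0,0)$ and rescale parabolically by the factor $M_k$. Both terms on the left of \eqref{loss} are invariant under this scaling. The rescaled functions satisfy $\bar\omega^k\leq2$ for $-M_k^2t_k\leq t\leq0$, and $\bar\omega^k(R_k,0,0)=1$ with $R_k=M_kr_k$. By \eqref{planar} and the local theory, there is $\tau=\tau(\Gamma)>0$ such that the $u^k$ and their spatial derivatives are bounded, uniformly in $k$, for $1-M_k^2t_k\leq t\leq\tau$. After passing to a subsequence there are two cases.

Suppose that $R_k$ is bounded. Then $\bar\eta^k(R_k,0,0)=1/R_k$ is bounded from below. By the parabolic Harnack inequality for \eqref{eta}, $\bar\eta^k$ has a positive lower bound, independent of $k$, on $\{r=0,\ |z|\leq1\}\times[\tau/2,\tau]$. Hence $\int_{t_k}^{T^*}\!\int_\R\bar\eta(0,z,t)\,dzdt$ does not tend to zero. This contradicts \eqref{loss}.

Suppose that $R_k\to\infty$. After translating by $R_k$ in $r$, a subsequence of $\bar\omega^k$ converges locally uniformly to a bounded solution $W\geq0$ of
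\[
\partial_tW+v\cdot\nabla W=\Delta W\qquad\text{in }\R^2\times(-\infty,0].
\]
Here $v$ is bounded and divergence-free, $\int W(t)\leq\Gamma$, and $W(0,0)=1$. Nash's estimate, whose constant does not depend on a divergence-free drift \cite{CL}, gives $\|W(0)\|_{L^\infty}\leq CT^{-1}\|W(-T)\|_{L^1}$ for all $T>0$. Thus $W(0)=0$, a contradiction.
\end{proof}

\section{The long flight of a vortex ring}\label{sec3}

In this section $n\geq5$, so that $m\geq3$. We use units in which the ring has radius and circulation close to $1$, and the viscosity $\nu$ is small. Let $P=(1,0)\in\Pi$ and
\[
\theta=\frac{203}{304}>\frac23 .
\]
We have not tried to optimize this exponent.

\begin{proposition}\label{flight}
There are $\nu_0,C_0>0$, and for each $\nu\in(0,\nu_0)$ a function $\omega^\nu\in C_c^\infty(B_{1/8}(P))$ with $0\leq\omega^\nu\leq C_0$, such that the following holds. Let $0\leq\sigma_0\in C_c^\infty(\Pi)$, and let $u$ be the solution from Theorem \ref{global} with viscosity $\nu$ and initial vorticity $\omega^\nu+\sigma_0$. Assume that
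\begin{equation}\label{back}
\int\sigma_0\leq\nu\log\frac1\nu,\qquad\|u(0)\|_{L^2(\R^n)}^2\leq\nu^{-n}.
\end{equation}
Then for every $z\in[0,\nu^{-\theta}]$ there is $t\in[0,\nu^{-\theta}]$ with
\[
\max_{\partial B_{1/4}((1,z))}|u(t)|\geq\frac14 .
\]
\end{proposition}

The background $\sigma_0$ will later contain all the previously constructed rings.

\subsection{Almost maximizers of a penalized energy}

We call the axial variable $\zeta$, since it will be measured from the moving ring. Let
\[
\cB=(\tfrac12,\tfrac32)\times(-3,3),\qquad w(r)=\frac{m+2+mr^{m+1}}{2m+2}.
\]
By the inequality of arithmetic and geometric means, $r^{m/2}\leq w(r)$, with equality only at $r=1$. For small $\eps>0$, put $\Lambda=\frac1{2\pi}\log\frac1\eps$ and
\[
\cK=\{q\in L^\infty(\cB):0\leq q\leq\eps^{-2}r^m\}.
\]
Functions on $\cB$ are extended by zero. For $q\in\cK$ define
\[
N(q)=\int wq,\qquad J(q)=\frac12\int q\psi_q-\frac\Lambda3N(q)^3,\qquad D(q)=\sup_\cK J-J(q).
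\]
The gradient of $J$ is
\[
\Psi_q=\psi_q-\Lambda N(q)^2w,\qquad\text{and}\qquad\cL^*\Psi_q=-r^mq .
\]
For $q\neq0$, let $P_q=\big(1,\int\zeta q\big/\!\int q\big)$.

\begin{lemma}\label{conc}
If $\eps$ is small enough, every $q\in\cK$ with $D(q)\leq1$ has the following properties.
\begin{enumerate}[leftmargin=*]
\item $\frac34\leq\int q\leq\frac54$, and $\int q\,(u_q)_z\geq c\Lambda$.
\item $\Psi_q\leq-1$ on $\overline\cB\setminus B_{1/10}(P_q)$.
\item If $q^o$ is the part of $q$ outside $B_{1/10}(P_q)$, then $D(q-q^o)+\int q^o\leq D(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $\eps\to0$ and is uniform in $q$. On $\overline\cB\times\overline\cB$ we have $G=\frac1{2\pi}(rr_*)^{m/2}\log\frac1d+O(1)$. Consider the function equal to $\eps^{-2}r^m$ on a disc centered at $P$, with the radius chosen so that $N=1$. It shows that $\sup_\cK J\geq\Lambda/6-C$.

For $q\in\cK$ we have $\int_{d\leq\eps}\log(\eps/d)\,q_*\,dX_*\leq C$. Hence, for each fixed $a>0$,
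\begin{equation}\label{psi}
\psi_q(X)\leq\Lambda\int_{d\leq a}(rr_*)^{m/2}q_*\,dX_*+C_a(1+N),\qquad X\in\overline\cB,
\end{equation}
where $N=N(q)$. If $D(q)\leq1$, it follows that
\[
\frac16-o(1)(1+N^2)\leq\frac{N^2}2-\frac{N^3}3-\frac12\iint\big(ww_*-\mathbf 1_{d\leq a}(rr_*)^{m/2}\big)qq_* .
\]
The integrand is nonnegative, and $N^2/2-N^3/3$ has a strict maximum $1/6$ at $N=1$. So $N=1+o(1)$ and the double integral is $o(1)$. In particular, $\int_{|r-1|>a}q=o(1)$ and $\iint_{d>a}qq_*=o(1)$. The second fact shows that all but $o(1)$ of the mass lies in one disc of radius $a$. Since $a$ is arbitrary,
\[
\int q=1+o(1),\qquad\int_{\cB\setminus B_{1/20}(P_q)}q=o(1).
\]

Now \eqref{psi} with $a=1/20$ gives $\psi_q=o(\Lambda)$ outside $B_{1/10}(P_q)$. As $w\geq1/2$, this proves (2). It also proves (3), because
\[
J(q-q^o)-J(q)\geq-\int\psi_qq^o+\Lambda N(q-q^o)^2N(q^o)\geq\int q^o .
\]
Finally, \eqref{sym} with $h=\zeta$ and $Y=(r^{-m},0)$ gives $\cH\geq cG-C$ on $\cB\times\cB$. Therefore $\int q\,(u_q)_z=\frac12\iint\cH qq_*\geq cJ(q)-C\geq c\Lambda$.
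\end{proof}

We now fix $\eps=\eps(n)$ so small that Lemma \ref{conc} applies and that $\Lambda$ exceeds finitely many constants which appear below. These constants do not depend on $\eps$. Constants which do depend on $\eps$ are written $C_\eps$.

Fix a smooth nondecreasing function $\varpi$ with $\varpi(r)=r^{m+1}$ for $r\leq1/8$, which is constant for $r\geq1/4$. For integrable $\sigma\geq0$ put
\[
\mu(\sigma)=\int\varpi(r)\jp\zeta^{-2}\sigma .
\]
The next lemma says that an outside flow can change $J$ only slowly at an almost maximizer.

\begin{lemma}\label{crit}
Let $q\in\cK$ with $D(q)\leq\delta<1$ and $B_{1/10}(P_q)\subset B_{1/8}(P)$. Then
\[
\Big|\int q\,u_\sigma\cdot\nabla\Psi_q\Big|\leq C_\eps\,\delta^{1/12}\mu(\sigma).
\]
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_q$ and let $\tilde q=\eps^{-2}r^m\mathbf 1_{\cB\cap\{\Psi>0\}}$. Then $\Psi(\tilde q-q)=|\Psi||\tilde q-q|$. Since $\cK$ is convex, for $0\leq a\leq1$ we have
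\[
\delta\geq J(q+a(\tilde q-q))-J(q)\geq a\int|\Psi||\tilde q-q|-C_\eps a^2 .
\]
Thus $\int|\Psi||\tilde q-q|\leq C_\eps\delta^{1/2}$.

Next, $-\divr(r^{-m}\nabla\Psi)=q$. For $0<a<1$, the function $\min\{(\Psi+a)_+,2a\}$ has compact support in $\cB$ by Lemma \ref{conc}(2). Testing with it gives $\int_{\cB\cap\{|\Psi|<a\}}|\nabla\Psi|^2\leq Ca$. So $f=(q-\tilde q)\nabla\Psi$ satisfies
\[
\|f\|_{L^\infty}\leq C_\eps,\qquad\|f\|_{L^2}^2\leq C_\eps(a+\delta^{1/2}/a).
\]
With $a=\delta^{1/4}$ we get $\|f\|_{L^3}\leq C_\eps\delta^{1/12}$.

If $\divr(r^mv)=0$, then $\int\tilde q\,v\cdot\nabla\Psi=\eps^{-2}\int_\cB r^mv\cdot\nabla\Psi_+=0$. We use this with $v=u_\sigma$, and also with $v=e_z$ together with \eqref{anti}. This gives
\[
\int q\,u_\sigma\cdot\nabla\Psi=\int\sigma_*\Big(\int_\cB f\cdot K(X,X_*)\,dX\Big)dX_*,\qquad\int f\cdot e_z=0 .
\]
If $|X_*-P|\leq10$, then $\|K(\cdot,X_*)\|_{L^{3/2}(\cB)}\leq C\varpi(r_*)$ by \eqref{K}. Otherwise we may subtract the constant $K_z(P,X_*)e_z$ from $K(\cdot,X_*)$, and by \eqref{K} the difference is at most $C\varpi(r_*)|X_*-P|^{-2}$ on $\cB$. H\"older's inequality completes the proof.
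\end{proof}

We can now choose the initial ring. Take $q\in\cK$ with $D(q)\leq\nu/2$ and remove $q^o$. Translate the rest in $\zeta$ so that $P_q$ goes to $P$, and mollify its quotient by $r^m$. By Lemma \ref{conc}(3), we obtain
\begin{equation}\label{initial}
\omega^\nu\in\cK\cap C_c^\infty(B_{1/8}(P)),\qquad D(\omega^\nu)\leq\nu,\qquad\Big|\int\zeta\omega^\nu\Big|\leq C\nu .
\end{equation}

\subsection{The ring and its wake}

Let $u$ and $\omega\geq0$ be the solution in Proposition \ref{flight}. We work in a moving frame $\zeta=z-Z(t)$, in which the velocity is $v=u-\dot Ze_z$. The frame and the \emph{ring} $q$ are defined by
\begin{equation}\label{ring}
\begin{gathered}
\partial_tq+\divr(vq)=\nu\cL q\ \text{ in }\cB,\qquad q|_{\partial\cB}=0,\qquad q(0)=\omega^\nu,\\
\dot Z=\int qu_z\Big/\!\int q,\qquad Z(0)=0 .
\end{gathered}
\end{equation}
As $u$ is a given smooth function, this is a semilinear parabolic problem in a fixed rectangle. The contraction principle gives a solution with $q\in H^1_tL^2\cap L^2_tH^2$ and $Z\in C^1$. It is global, because $q$ is positive for $t>0$ and $|\dot Z|\leq\|u\|_{L^\infty}$.

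By the maximum principle $0\leq q\leq\omega$. We call $\sigma=\omega-q\geq0$ the \emph{wake}. It has initial value $\sigma_0$, and $u=u_q+u_\sigma$. Let $S=S(t)\geq0$ be the measure on $\partial\cB$ whose density is $\nu$ times the inward normal derivative of $q$. For a time-independent test function $h$,
\begin{align}
\frac d{dt}\int hq&=\int q\,(v\cdot\nabla h+\nu\cL^*h)-\int h\,dS,\label{hq}\\
\frac d{dt}\int h\sigma&=\int\sigma\,(v\cdot\nabla h+\nu\cL^*h)+\int h\,dS.\label{hs}
\end{align}
In \eqref{hq} we allow $h\in H^2(\cB)$. In \eqref{hs}, $h$ will be smooth, with $h$, $\nabla h$ and $\cL^*h$ bounded, and $O(r^{m+1})$ at the axis. Define
\[
\Sigma(t)=\int\sigma_0+\int_0^tS(\partial\cB)\,dt' .
\]
Theorem \ref{global} and \eqref{hq} with $h=1$ and $h=\zeta$ give
\begin{equation}\label{mass}
\int\sigma\leq\Sigma,\qquad\Big|\int\zeta q\Big|\leq C\nu+3\Sigma .
\end{equation}

The quotient $\xi=q/r^m$ satisfies
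\[
\partial_t\xi+v\cdot\nabla\xi=\nu\Big(\Delta\xi+\frac{3m}r\partial_r\xi+\frac{2m(m-1)}{r^2}\xi\Big).
\]
The last term, which vanishes for $n=3$, is the reason for keeping $q$ away from the axis. Since $r>1/2$ in $\cB$, the maximum principle gives
\[
\hat q:=e^{-8m^2\nu t}q\in\cK .
\]

We fix the remaining parameters by
\[
\gamma=\frac1{100},\qquad\nu=\delta^{3+4\gamma},\qquad T=\delta^{-2-3\gamma}=\nu^{-\theta},\qquad\lambda=\log^2\frac1\nu .
\]
Thus $\nu T=\delta^{1+\gamma}$. From now on $\nu$ is small, and $f\lesssim g$ means $f\leq\lambda^Cg$. This notation absorbs the constants $C_\eps$. Note that $e^{-\lambda/2}$ is smaller than any fixed power of $\nu$.

In the next estimates we work on an interval $[0,t_1]\subset[0,T]$ on which
\begin{equation}\label{boot1}
D(\hat q)\leq\delta,\qquad\Sigma\leq\delta .
\end{equation}
By \eqref{mass} and Lemma \ref{conc}, we then have $B_{1/10}(P_{\hat q})\subset B_{1/8}(P)$, and the mass of $q$ outside $B_{1/8}(P)$ is at most $2\delta$. By \eqref{planar}, the velocity generated by this outer part is at most $C_\eps\delta^{1/2}\leq1$. Also $\int q|u_\sigma|\leq C_\eps\delta$. Together with \eqref{K} and Lemma \ref{conc}(1), this yields
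\begin{equation}\label{fast}
\begin{gathered}
\dot Z\geq c\Lambda,\qquad|u_q|\leq C_\eps\ \text{ on }\Pi,\qquad|u_q|\leq C\ \text{ outside }B_{1/4}(P),\\
|(u_q)_r|\leq Cr\jp\zeta^{-2}\quad\text{for }r\leq\tfrac14 .
\end{gathered}
\end{equation}
It is essential that $c$ and $C$ do not depend on $\eps$.

We have no pointwise bound for $\sigma$, so we control the logarithm in \eqref{G} through the dissipation. Put $\bar r=\min\{r,1\}$ and $e(t)=\nu^{n+8}\|r^{m/2}\omega(t)\|_{L^2(\Pi)}$. The norm here is a constant multiple of the $L^2(\R^n)$ norm of the gradient of $u$. So the energy identity and \eqref{back} give $\int_0^Te\,dt\leq\nu^5$. Moreover,
\begin{equation}\label{log}
\bar r^m\int_{d<1/\lambda}\log(2+\bar r/d)\,\sigma_*\,dX_*\lesssim\bar r^m\int_{d<1/\lambda}\sigma_*\,dX_*+e(t).
\end{equation}
Indeed, the logarithm is at most $\lambda$ for $d\geq\bar r\nu^{n+9}$. On the remaining disc, where $r_*\geq\bar r/2$, we use $\sigma\leq\omega$ and the Cauchy-Schwarz inequality.

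\subsection{Weighted estimates for the wake}

Call a smooth function $A(\zeta)$ \emph{admissible} if
\[
0<A\leq4,\qquad0<A'\leq\lambda A,\qquad|A''|\leq2\lambda A',\qquad A'\leq\nu^{10}\ \text{ on }[-\tfrac14,\tfrac14].
\]
Then $A$ and $A'$ vary by bounded factors on intervals of length $1/\lambda$. To $A$ we associate the weight
\begin{equation}\label{weight}
h(r,\zeta)=A(\zeta)\,\varpi\big(re^{b(\zeta)}\big),\qquad b(\zeta)=\int_{-\infty}^\zeta\jp s^{-2}ds\in(0,\pi).
\end{equation}
It is comparable to $A(\zeta)\varpi(r)$.

\begin{lemma}\label{barrier}
Assume \eqref{boot1}, and let $A$ be admissible. Then
\begin{multline}\label{bar}
\frac d{dt}\int h\sigma+\int\partial_\zeta h\,\sigma-\int h\,dS\\
\lesssim\iint\frac{h\,\varpi(r_*)}{\jp{\zeta-\zeta_*}^2}\,\sigma\sigma_*+\nu\int h\sigma+\delta^5+e(t).
\end{multline}
\end{lemma}

\begin{proof}
We estimate the terms of \eqref{hs}. We have $0\leq r\partial_rh\leq Ch$ and
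\[
\partial_\zeta h=\jp\zeta^{-2}r\partial_rh+A'\varpi(re^b)\geq0 .
\]
Also $\partial_rh=0$ for $r\geq1/4$. For $r\leq r_1:=e^{-\pi}/8$ we have $h=r^{m+1}\tilde A$, where $\tilde A=Ae^{(m+1)b}$ satisfies $|\tilde A''|\leq C\lambda\tilde A'$.

\emph{Viscosity.} Since $\cL^*r^{m+1}=0$, we have $|\cL^*h|\lesssim h$ everywhere.

\emph{The velocity of the ring.} Outside $B_{1/4}(P)$, \eqref{fast} gives
\[
(u_q-\dot Ze_z)\cdot\nabla h\leq(C-c\Lambda)\,\partial_\zeta h\leq-3\,\partial_\zeta h .
\]
Inside this disc $|\nabla h|\leq C\nu^{10}$, so the final bound holds there up to an error $C_\eps\nu^{10}$.

\emph{Distant pairs in the wake.} We write $\int\sigma\,u_\sigma\cdot\nabla h=\iint K\cdot\nabla h\,\sigma\sigma_*$. For $d\geq1/\lambda$, \eqref{K} gives
\[
|K_z|\leq C\lambda,\qquad|K_r\partial_rh|\lesssim h\,\varpi(r_*)\jp d^{-2}.
\]
The axial part contributes at most $C\lambda\delta\int\partial_\zeta h\,\sigma\leq\int\partial_\zeta h\,\sigma$. The radial part is bounded by the double integral in \eqref{bar}.

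\emph{Close pairs in the wake.} The pairs with $d<1/\lambda$ contribute $\frac12\iint_{d<1/\lambda}\cH\,\sigma\sigma_*$. Suppose first that $r\geq r_1/2$. Then $|Y|+|\nabla Y|\lesssim A(\zeta)r^{-m}$ on $B_{1/\lambda}(X)$. By \eqref{sym} and \eqref{F},
\[
|\cH|\lesssim A(\zeta)\big(F(s)/r+1\big)\lesssim A(\zeta)\log(2+\bar r/d).
\]
Here $h\geq cA$ and $\varpi(r_*)\geq c$. So, by \eqref{log}, these pairs are bounded by the right side of \eqref{bar}.

Suppose next that $r<r_1/2$. On $B_{1/\lambda}(X)\cap\Pi$ we have $Y=(r\tilde A',-(m+1)\tilde A)$, and hence $|Y_r|/r+|\nabla Y|\lesssim\tilde A'(\zeta)$ there. Thus $|\cH|\lesssim\tilde A'(\zeta)G$, and \eqref{G} and \eqref{log} give
\[
\int_{d<1/\lambda}|\cH|\,\sigma_*\,dX_*\leq\lambda^C\delta\,r^m\tilde A'+\lambda^Ce(t).
\]
If $r\geq\lambda^C\delta$, the first term on the right is at most $r^{m+1}\tilde A'=\partial_\zeta h$. Otherwise it is $\lesssim\delta^{m+1}$. After integration against $\sigma$, these pairs contribute at most $\int\partial_\zeta h\,\sigma$ plus an error $\lesssim\delta^{m+2}+e(t)$.

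Adding the four estimates and using $m\geq3$ proves \eqref{bar}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flight}]
Let $\chi(s)=(1+e^{-\lambda s})^{-1}$, so that $\chi'=\lambda\chi(1-\chi)$. The functions
\[
A_1(\zeta)=\chi(\zeta+2),\qquad A_2(\zeta)=\int_{-\infty}^\zeta\jp s^{-2}\chi(-s-1)\,ds
\]
are admissible. Let $h_1,h_2$ be the corresponding weights \eqref{weight}. On $\cB$ we also use
\[
g(r,\zeta)=\chi(\zeta+2)\,\chi\big(\zeta-2+20(r-1)^2\big).
\]
The second factor is at most $e^{-\lambda/2}$ on $B_{1/4}(P)$. It is at least $1/2$ on the three sides of $\cB$ other than $\zeta=-3$. Hence $h_1\leq C_1g+Ce^{-\lambda}$ on all of $\partial\cB$, for a suitable constant $C_1$. Put
\[
H(t)=\int h_1\sigma+C_1\int gq,\qquad\mu(t)=\mu(\sigma(t)).
\]
Then $\int_{\zeta\geq-2}\varpi\sigma\leq2H$, so $H$ controls the part of the wake which has not been left behind.

Let $[0,t_1]\subset[0,T]$ be the maximal interval on which \eqref{boot1} holds together with
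\begin{equation}\label{boot2}
\int_0^t(\mu+H)\,dt'\leq\delta^{1/2}.
\end{equation}
By \eqref{back} and \eqref{initial}, $t_1>0$. We improve these bounds in three steps.

\medskip\noindent
\textbf{Claim 1:} \textit{$H\lesssim\delta^{3-3\gamma}$ on $[0,t_1]$.}

\begin{proof}[Proof of Claim 1]
On $\cB$ we have $|\nabla g|\leq21\,\partial_\zeta g$, $\partial_\zeta g\leq2\lambda g$ and $|\cL^*g|\lesssim g$. Since $\Lambda$ is large, \eqref{hq} and \eqref{fast} give
\[
\frac d{dt}\int gq+\int g\,dS\lesssim\int_\cB g\,(|u_\sigma|-2)_++\nu\int gq+\delta^5 .
\]
Cover $\cB$ by a grid of squares $Q$ of side $1/\lambda$. On $Q$, the part of $\sigma$ outside the concentric square $3Q$ generates a velocity of at most $C\lambda\delta\leq1$. So the second bound in \eqref{planar} gives $\int_Q(|u_\sigma|-2)_+\leq C(\int_{3Q}\sigma)^2$. We have $\sup_Qg\leq C\inf_{3Q}h_1$ and $\int_{3Q}\sigma\leq C\mu$. Summing over $Q$,
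\[
\int_\cB g\,(|u_\sigma|-2)_+\leq C\mu H .
\]

Next apply Lemma \ref{barrier} to $h_1$. For $\zeta\leq-3$ we have $h_1\leq Ce^{-\lambda}$. For $\zeta\geq-3$, separating $\zeta_*\leq-2$ from $\zeta_*>-2$ gives
\[
\int\varpi(r_*)\jp{\zeta-\zeta_*}^{-2}\sigma_*\,dX_*\leq C(\mu+H).
\]
We add the two differential inequalities. By the choice of $C_1$,
\[
\dot H\lesssim(\mu+H+\nu)H+\delta^5+e(t)+e^{-\lambda}\dot\Sigma .
\]
Also $H(0)\lesssim\nu$. By \eqref{boot2}, the exponent in Gronwall's inequality is at most $\lambda^C(\delta^{1/2}+\nu T)\leq1$. Hence $H\lesssim\nu+T\delta^5\lesssim\delta^{3-3\gamma}$.
\end{proof}

\noindent
\textbf{Claim 2:} \textit{$\int_0^{t_1}(\mu+H)\,dt\lesssim\delta^{1-6\gamma}$.}

\begin{proof}[Proof of Claim 2]
The bound for $H$ follows from Claim 1. Apply Lemma \ref{barrier} to $h_2$. The first two terms on the right of \eqref{bar} contribute at most $\lambda^C\delta\int h_2\sigma$. For $\zeta\leq-1$ we have $h_2\leq C\jp\zeta^{-1}\varpi$ and $\partial_\zeta h_2\geq\frac12\jp\zeta^{-2}\varpi$. There, Young's inequality gives
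\[
\lambda^C\delta\,h_2\leq\tfrac12\partial_\zeta h_2+\lambda^{C'}\delta^2 .
\]
The region $\zeta\geq-1$ is controlled by $H$. Therefore
\[
\frac d{dt}\int h_2\sigma+\frac12\int\partial_\zeta h_2\,\sigma\lesssim\dot\Sigma+\delta^3+H+e(t).
\]
Since $\mu\leq2\int\partial_\zeta h_2\,\sigma+2H$, integration in time yields
\[
\int_0^{t_1}\mu\,dt\lesssim\delta+T\delta^3+T\delta^{3-3\gamma}\lesssim\delta^{1-6\gamma}.\qedhere
\]
\end{proof}

\noindent
\textbf{Claim 3:} \textit{$D(\hat q)+\Sigma\lesssim\delta^{1+\gamma}$ on $[0,t_1]$.}

\begin{proof}[Proof of Claim 3]
Write $\Psi=\Psi_{\hat q}$. We have $\frac d{dt}J(\hat q)=\int\Psi\,\partial_t\hat q$, which we compute from \eqref{hq}. Note that $u_q\cdot\nabla\psi_{\hat q}=0$, and that $u_q\cdot\nabla w$ is a constant multiple of $\partial_\zeta\psi_q$. By \eqref{anti},
\[
\int\hat q\,(u_q-\dot Ze_z)\cdot\nabla\Psi=0 .
\]
It follows that
\[
\frac d{dt}J(\hat q)=\int\hat q\,u_\sigma\cdot\nabla\Psi-\nu\int\big(r^m\hat q^2+8m^2\Psi\hat q\big)-e^{-8m^2\nu t}\int\Psi\,dS .
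\]
On $\partial\cB$ we have $\Psi\leq-1$, so the last term has a favorable sign. With Lemma \ref{crit},
\[
\frac d{dt}\Big(D(\hat q)+\frac12\Sigma\Big)\leq C_\eps\big(\nu+\delta^{1/12}\mu\big).
\]
By Claim 2, $D(\hat q)+\Sigma\lesssim\nu T+\delta^{1+1/12-6\gamma}$. Since $\nu T=\delta^{1+\gamma}$ and $7\gamma<1/12$, the claim follows.
\end{proof}

For small $\nu$, Claims 2 and 3 make \eqref{boot1} and \eqref{boot2} strict. By continuity, $t_1=T$. Thus $\dot Z\geq1$ and $\int_{B_{1/4}(P)}\omega\geq\int_{B_{1/8}(P)}q\geq\frac12$ on $[0,T]$. By Green's theorem, $|u|\geq1/\pi$ somewhere on $\partial B_{1/4}(P)$. As $Z$ takes every value in $[0,T]$, the proposition follows.
\end{proof}

\section{Regularity theory at the initial time}\label{sec4}

We return to $\nu=1$ and to balls, derivatives and integrals in $\R^n$.

\subsection{Local boundedness in space dimension 4}

We apply the induction on scales of \cite[Proposition 1]{CKN}, which is also used in \cite{Wu}, directly to the approximations \eqref{reg}. The cylinders are cut off at $t=0$.

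\begin{proof}[Proof of Theorem \ref{four}]
Let $\eta\in(0,1)$ be a small absolute constant. After translating and rescaling, we may assume that $x_0=0$ and $|u_0|\leq\eta$ on $B_3$. Put $E=\|u_0\|_{L^2}^2$. The functions $u_k$ satisfy the global and local energy identities, with $-\Delta p_k=\partial_i\partial_j(\tilde u_k^iu_k^j)$. In $\R^4$ we have $\|f\|_{L^3}^3\leq C\|f\|_{L^2}\|\nabla f\|_{L^2}^2$. Therefore
\[
\limsup_{k\to\infty}\int_0^\tau\!\!\int|u_k|^3\leq CE^{1/2}\big(E-\|u(\tau)\|_{L^2}^2\big).
\]
The right side tends to zero with $\tau$, because $u(\tau)\rightharpoonup u_0$. Fix $\tau\in(0,1)$ such that, for all large $k$,
\begin{equation}\label{small}
E\tau^{1/2}+\int_0^\tau\!\!\int\big(|u_k|^2+|u_k|^3\big)\leq\eta^2 .
\end{equation}

Let $\rho_i=2^{-i}$ and $Q_i(x,t)=B_{\rho_i}(x)\times((t-\rho_i^2)_+,t)$. For $i\geq1$ define
\[
\Theta_i=\sup_{|x|\leq1+\rho_i,\ 0<t\leq\tau}\rho_i^{-4}\Big(\int_{B_{\rho_i}(x)}|u_k(t)|^2+\iint_{Q_i(x,t)}|\nabla u_k|^2\Big).
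\]
We show by induction that $\Theta_i\leq\eta$ whenever $\rho_i\geq\ell_k$.

Assume that $\Theta_j\leq\eta$ for $1\leq j<i$, which is no assumption when $i=1$. Fix $|x|\leq1+\rho_i$ and $t\leq\tau$. For $f\in\{u_k,\tilde u_k\}$ and $1\leq j<i$ we have
\begin{equation}\label{ind}
\sup_{0<t'\leq\tau}\int_{B_{\rho_j}(x)}|f(t')|^2\leq\eta\rho_j^4,\qquad\iint_{Q_j(x,t)}|f|^3\leq C\eta^{3/2}\rho_j^6 .
\end{equation}
For $u_k$ this follows from the Sobolev inequality on a ball. For $\tilde u_k$ we average over centers within distance $\ell_k$ of $x$, which is allowed since $\rho_i+\ell_k\leq\rho_j$.

Let $\phi(y,t')$ be the heat kernel at $(y-x,t-t'+\rho_i^2)$, multiplied by a fixed cutoff which equals $1$ on $B_{1/2}(x)$ and is supported in $B_1(x)$. Then $\phi\geq c\rho_i^{-4}$ on $Q_i(x,t)$, $|\partial_{t'}\phi+\Delta\phi|\leq C$, and $\int\phi(\cdot,0)|u_0|^2\leq\eta^2$. With a dyadic partition of unity, write $\phi=\sum_{j=0}^i\phi_j$ for $0<t'<t$, where $\phi_j$ vanishes outside $Q_j(x,t)$ and $|\nabla\phi_j|\leq C\rho_j^{-5}$. By the local energy identity and \eqref{small}, the expression whose supremum is $\Theta_i$ is at most $C\eta^2+C\sum_{j=0}^i|I_j|$, where
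\[
I_j=\int_0^t\!\!\int\big(|u_k|^2\tilde u_k+2p_ku_k\big)\cdot\nabla\phi_j .
\]
The Calder\'on-Zygmund inequality and \eqref{small} give $|I_0|+|I_1|\leq C\eta^2$.

For $2\leq j\leq i$, write $p_k=p'+p''$, where $p'$ is generated by the restriction of $\tilde u_k\otimes u_k$ to $B_{\rho_{j-1}}(x)$. By \eqref{ind}, the cubic term and $p'$ contribute at most $C\eta^{3/2}\rho_j$ to $|I_j|$. At each time, the oscillation of $p''$ on $B_{\rho_j}(x)$ is at most
\[
C\rho_j\int_{|y-x|>\rho_{j-1}}\frac{|\tilde u_k||u_k|}{|y-x|^5}\,dy\leq C\rho_j\Big(\sum_{1\leq l<j}\frac\eta{\rho_l}+E\Big)\leq C(\eta+\rho_jE).
\]
Since $\int u_k\cdot\nabla\phi_j=0$, the contribution of $p''$ is at most
\[
C\rho_j^{-5}(\eta+\rho_jE)\min\{\rho_j^2,\tau\}\,\eta^{1/2}\rho_j^4\leq C\rho_j\big(\eta^{3/2}+E\tau^{1/2}\big).
\]
Summing over $j$ gives $\Theta_i\leq C\eta^{3/2}\leq\eta$ for small $\eta$. This closes the induction.

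Letting $k\to\infty$, we obtain $\int_{B_{\rho_i}(x)}|u(t)|^2\leq\eta\rho_i^4$ for all $i\geq1$, $|x|\leq1$ and $0<t\leq\tau$. By Lebesgue's differentiation theorem, $u$ is bounded on $B_1\times(0,\tau)$.
\end{proof}

\subsection{Blow-up in space dimensions $n\geq5$}

We recall the weak-strong stability estimate, obtained by the classical argument of \cite{Serrin}. If $u$ is a Leray-Hopf solution and $U\in C([0,\infty);H^\infty)$ solves \eqref{NS}, then
\begin{multline}\label{ws}
\|(u-U)(t)\|_{L^2}^2+2\int_0^t\|\nabla(u-U)\|_{L^2}^2\,dt'\\
\leq\|(u-U)(0)\|_{L^2}^2\exp\Big(2\int_0^t\|\nabla U\|_{L^\infty}\,dt'\Big).
\end{multline}
This holds in every dimension, since $U$ is an admissible test function for $u$. It requires no symmetry of $u$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{ray}]
Put $z_j=-j$ for Theorem \ref{main}, and $z_j=0$ for Theorem \ref{ray}. Let $\|\cdot\|$ denote the $L^2$ norm if $n=5,6$, and the $H^1$ norm if $n\geq7$. Let $\mathcal Q_j$ be the finite family of cylinders
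\[
B_{1/j}(ze_n)\times(0,1/j),\qquad z\in j^{-1}\Z\cap[z_j,j].
\]

Starting from $U^0=0$ and the given number $a_0$, we construct global axisymmetric solutions $U^j$, whose initial vorticities are nonnegative and in $C_c^\infty(\Pi)$, and numbers $0<a_j\leq a_{j-1}/2$. They will have the following properties for $j\geq1$.
\begin{enumerate}[leftmargin=*]
\item The increment $U^j(0)-U^{j-1}(0)$ has norm $\|\cdot\|$ at most $a_{j-1}/2$, and it is irrotational outside $B_{1/j}(z_je_n)$.
\item Let $u$ be a Leray-Hopf solution with $\|u(0)-U^j(0)\|_{L^2}\leq a_j$. Then $u$ is within $1/j$ of $U^j$ in $L^\infty(0,j;L^2)\cap L^2(0,j;\dot H^1)$, and $\esssup_Q|u|>j$ for each $Q\in\mathcal Q_j$.
\end{enumerate}

Suppose that $U^{j-1}$ and $a_{j-1}$ have been chosen. For a small parameter $\nu$, let $\rho=2j\nu^\theta$, and let $U^j$ be the solution of Theorem \ref{global}, with viscosity $1$, such that
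\[
U^j(x,0)=U^{j-1}(x,0)+\frac1{\nu\rho}\,u_{\omega^\nu}\Big(\frac{x-z_je_n}\rho\Big).
\]
The fields $u_{\omega^\nu}$ are bounded in $H^1(\R^n)$. So the squared $L^2$ norms of the increment and of its gradient are at most
\[
C\nu^{-2}\rho^{n-2}=C_j\nu^{(n-2)\theta-2}\qquad\text{and}\qquad C\nu^{-2}\rho^{n-4}=C_j\nu^{(n-4)\theta-2}.
\]
Since $3\theta>2$, property (1) holds for small $\nu$.

The rescaled field $\nu\rho\,U^j(z_je_n+\rho x,\nu\rho^2t)$ solves \eqref{NS} with viscosity $\nu$. Its initial vorticity is $\omega^\nu+\sigma_0$, where $0\leq\sigma_0\in C_c^\infty(\Pi)$ and $\int_\Pi\sigma_0\,drdz$ is $\nu$ times the circulation of $U^{j-1}(0)$. Its squared $L^2$ norm at $t=0$ is at most $C+C_j\nu^2\rho^{2-n}$. Hence \eqref{back} holds for small $\nu$.

By Proposition \ref{flight}, for each $z\in[z_j,z_j+2j]$ we have
\[
|U^j(x,t)|\geq\frac1{4\nu\rho}\qquad\text{at some point with }|x-ze_n|\leq2\rho,\quad0\leq t\leq\rho^2 .
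\]
Fix $\nu$ so small that, in addition, $\sup_Q|U^j|>j+1$ for each $Q\in\mathcal Q_j$. As $U^j$ is continuous, $|U^j|>j+1$ on a subset of $Q$ of positive measure. By \eqref{ws}, property (2) holds once $a_j$ is small enough. This completes the induction.

By (1), the data $U^j(0)$ converge in $\|\cdot\|$ to a solenoidal field $u_0$, and
\[
\|u_0-U^j(0)\|\leq\frac12\sum_{i\geq j}a_i\leq a_j\qquad\text{for all }j\geq0 .
\]
In particular, $\|u_0\|\leq a_0$. Each increment is smooth, and it is harmonic outside $B_{1/j}(z_je_n)$. If $z_j=-j$, all but finitely many increments are harmonic in any given ball. A series of harmonic functions which converges in $L^2$ has a harmonic sum, so $u_0\in C^\infty(\R^n)$. If $z_j=0$, the same argument gives $u_0\in C^\infty(\R^n\setminus\{0\})$, and $u_0$ is irrotational outside $B_1$.

Now let $u$ be any Leray-Hopf solution with data $u_0$. Property (2) applies to $u$ for every $j$. Hence $U^j\to u$ in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ on bounded time intervals. So $u$ is unique, is continuous with values in $L^2$, and satisfies the energy equality.

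Finally, let $x_0$ be a point of the axis in Theorem \ref{main}, or of the ray in Theorem \ref{ray}, and let $R>0$. For every large $j$, the cylinder $B_R(x_0)\times(0,R^2)$ contains a member of $\mathcal Q_j$. Property (2) gives \eqref{blow}.
\end{proof}

\end{document}
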